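\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mov}{\operatorname{mov}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\adeg}{\widehat{\operatorname{deg}}}
\newcommand{\masy}{\widehat{\mu}_{\max}^{\mathrm{asy}}}

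\begin{document}

\title[Dirichlet's unit theorem up to a logarithm]{Dirichlet's unit theorem on arithmetic surfaces, up to a logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Moriwaki showed that a pseudo-effective arithmetic divisor need not be $\RR$-linearly equivalent to an effective one. We prove that on an arithmetic surface this failure is only logarithmic. If $\ov D$ is pseudo-effective and has a H\"older Green function, then every multiple $n\ov D$ is linearly equivalent to an effective divisor after adding a fixed divisor and a constant of size $O(\log n)$. An algebraic dynamical system shows that the logarithm is necessary. The result follows from a non-vanishing theorem whose constant is independent of the surface and of the metric. The same method locates the successive minima of $n\ov D$, and shows that integer Chebyshev polynomials attain their limiting rate up to a polynomial factor.
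\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be an arithmetic variety and let $\ov D=(D,g)$ be an arithmetic $\RR$-divisor on $X$. The divisor $\ov D$ has \emph{the Dirichlet property} if it is $\RR$-linearly equivalent to an effective one. Moriwaki \cite{MoD} asked whether every pseudo-effective $\ov D$ has this property. The answer is positive for $X=\Spec O_K$, where it amounts to Dirichlet's unit theorem, and in the numerically trivial and toric cases \cite{MoD,BMPS}. Chen and Moriwaki \cite{CM} showed that it is negative already on $\PP^1_\ZZ$.

It remains to find the form of the unit theorem which does survive. The classical proof rests on Minkowski's theorem: there is a fixed $\ov A$ on $\Spec O_K$ such that $\ov D+\ov A$ has a small section whenever $\adeg(\ov D)\geq0$. On a smooth complex projective variety, Nakayama's non-vanishing theorem \cite[Chapter~V]{Na} has the same shape: if $D$ is pseudo-effective, there is $A$ such that $\lfloor nD\rfloor+A$ has a non-zero section for every $n\geq1$. One is thus led to the following question.
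\begin{quote}
If $\ov D$ is pseudo-effective, how much must be added to $n\ov D$ in order to obtain a small section?
\end{quote}
The definition of pseudo-effectivity only gives a correction of size $o(n)$. In this paper we determine the correct order of magnitude on arithmetic surfaces. Put $\ov F=(0,2)$, so that adding $t\ov F$ multiplies all norms by $e^{-t}$.

\begin{Theorem}[cf. Theorem~\ref{thm:dirichlet} and Example~\ref{ex:dyn}]\label{thm:A}
Let $\ov D$ be a pseudo-effective arithmetic $\RR$-divisor on an arithmetic surface $X$, with a $\theta$-H\"older Green function. There is an arithmetic divisor $\ov A$ such that, for every $n\geq1$,
\[
n\ov D+\ov A+\Big(2+\frac1\theta\Big)(\log n)\ov F+\widehat{(s_n)}\geq0
\quad\text{for some }s_n\in\Rat(X)^\times .
\]
For arbitrarily small $\theta$, the statement becomes false if $2+1/\theta$ is replaced by a number less than $1/(2\theta)-5/2$, even for nef divisors on $\PP^1_\ZZ$.
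\end{Theorem}

In particular, the literal analogue of Nakayama's theorem is false in Arakelov geometry, and on surfaces it fails by a logarithm. The regularity of the Green function serves only to compare $L^2$ norms with supremum norms. For adjoint divisors and $L^2$ norms we prove the following uniform statement, which plays the part of Minkowski's theorem.

\begin{Theorem}[cf. Theorem~\ref{thm:uniform}]\label{thm:B}
Let $X$ be an arithmetic surface with a dominant morphism to $\PP^1_\ZZ$, and let $\ov H$ be the pull-back of $\OO(1)$ with the Fubini--Study metric. Let $\ov L$ be a pseudo-effective line bundle on $X$ with a continuous Hermitian metric. Then $\omega_X\otimes L\otimes H^{\otimes3}$ has a non-zero global section $\eta$ with
\[
\Vert\eta\Vert_{L^2}\leq1500\,h\,(h+\gamma),
\]
where $h=\ov L\cdot\ov H+\deg L+\deg H$ and $\gamma=\dim_\QQ H^1(X_\QQ,\OO)$.
\end{Theorem}

No positivity is required of the curvature of $\ov L$, or of its degrees on vertical curves.

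When $\deg D>0$, Theorem~\ref{thm:A} says that the maximal slope of $n\ov D$ is $n\masy(\ov D)+O(\log n)$, where $\masy$ is the asymptotic maximal slope studied in \cite{CM}. Theorem~\ref{thm:minima} gives a corresponding estimate for the other successive minima. By theorems of Balla\"y \cite{Ba} and of Qu and Yin \cite{QY}, the asymptotic maximal slope is the essential minimum of the height. Burgos Gil, Menares, Qu and Sombra \cite{BMQS} proved this duality for a wide class of heights on $\ov\QQ$, and deduced that the essential minimum is computable when the Green function is. Their algorithm comes without a rate of convergence. For H\"older Green functions, our result bounds in advance the degree of the auxiliary polynomial needed for a given precision (see Examples~\ref{ex:cheb} and~\ref{ex:zz}).

Let us compare these statements with earlier work. If $\ov D$ is relatively ample, with a smooth metric of positive curvature, and if $\ov D{}^2\geq0$, then the arithmetic Riemann--Roch theorem \cite{GS2} and Minkowski's theorem already give sections of polynomial norm. This argument gives nothing when $\ov D{}^2<0$, which is the case at the pseudo-effective threshold unless equality holds in Zhang's inequality. Effective upper bounds for the number of small sections are due to Yuan and Zhang \cite{YZ}. The limit distribution of the successive minima is due to Chen \cite{Ch} and to Boucksom and Chen \cite{BC}.

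The closest predecessor of our method is Soul\'e's vanishing theorem \cite{So,So2}. He adapted Mumford's proof \cite{Mu} of the Kodaira--Ramanujam theorem to bound from below the norms of classes in $H^1(X,L^{-1})$, for a positive Hermitian line bundle $\ov L$. In Section~\ref{sec:vanishing} we run his argument equivariantly on a covering, in the manner of Kawamata and Viehweg \cite{Ka,Vi}. The point is that the resulting bound for nef $\QQ$-divisors does not depend on the degree of the covering. In Section~\ref{sec:adjoint} we use it to extract an approximate $k$-th root from a small section of $k\ov L$, at a cost independent of $k$. Section~\ref{sec:dirichlet} deduces the results on supremum norms, and Section~\ref{sec:examples} contains the examples.

The argument interprets linear forms on adjoint sections as extensions of line bundles, and this confines it to surfaces. We have not been able to prove the analogue in higher dimension, which is stated as Question~\ref{que}.

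\renewcommand{\thesubsubsection}{\arabic{subsubsection}}
\subsection*{Conventions and terminology}

\subsubsection{}\label{CV:surface}
An \emph{arithmetic surface} is a regular integral scheme $X$ of dimension $2$, flat and projective over $\ZZ$. We denote by $\omega_X$ its dualizing sheaf over $\ZZ$, and we put
\[
K=H^0(X_\QQ,\OO),\qquad\kappa=[K:\QQ],\qquad\gamma=\dim_\QQ H^1(X_\QQ,\OO).
\]
All dimensions and degrees are taken over $\QQ$. Thus $\deg D$ is the degree over $\QQ$ of the restriction of $D$ to $X_\QQ$. By Lipman's theorem \cite{Li}, every integral scheme of dimension $2$, flat and projective over $\ZZ$, is birationally dominated by an arithmetic surface. A birational morphism $X'\to X$ of arithmetic surfaces is an isomorphism outside finitely many closed points of $X$. Hence
\[
H^0(X',\omega_{X'}(L))\subseteq H^0(X,\omega_X(L))
\]
for every divisor $L$ on $X$. Here and below we omit birational pull-backs from the notation.

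\subsubsection{}
An \emph{arithmetic $\RR$-divisor} is a pair $\ov D=(D,g)$, where $D=\sum a_iD_i$ is an $\RR$-divisor and $g$ is a conjugation-invariant Green function on $X(\CC)$. This means that $g+\sum a_i\log|f_i|^2$ is continuous for local equations $f_i$ of the $D_i$. We call $g$ \emph{smooth}, or \emph{$\theta$-H\"older} with $0<\theta\leq1$, if these local functions are so. If $D$ has rational or integral coefficients, we speak of an arithmetic $\QQ$-divisor or an arithmetic divisor.

We write $\ov D\geq0$ if $D\geq0$ and $g\geq0$, and we put $\widehat{(s)}=((s),-\log|s|^2)$ and $\ov F=(0,2)$. The module
\[
H^0(X,D)=\{s\in\Rat(X)^\times\mid D+(s)\geq0\}\cup\{0\}
\]
carries the norm $\Vert s\Vert_{\sup}=\sup|s|e^{-g/2}$. A \emph{small section} is a non-zero element of norm at most $1$. We denote by $\lambda_1(\ov D)$ the least norm of a non-zero element. For a meromorphic $1$-form $\eta$ on $X(\CC)$ we put
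\[
\Vert\eta\Vert_{\ov D}^2=\int_{X(\CC)}e^{-g}\,i\,\eta\wedge\ov\eta .
\]
This integral is finite on $H^0(X,\omega_X(\lceil D\rceil))\otimes\CC$.

\subsubsection{}\label{CV:psef}
Bigness and pseudo-effectivity are understood as in \cite{CM}. Both are preserved by birational pull-back and by adding an effective divisor. The sum of a pseudo-effective divisor and a big one is big, and some multiple of a big divisor has a small section. If $\deg D>0$, we put
\[
\masy(\ov D)=\max\{t\in\RR\mid\ov D-t\ov F\text{ is pseudo-effective}\}.
\]
This is the invariant of \cite[\S5.2]{CM} divided by $\kappa$.

\subsubsection{}\label{CV:nef}
An arithmetic $\QQ$-divisor $\ov P$ with smooth Green function is \emph{nef} if its curvature is semipositive and $\adeg(\ov P|_C)\geq0$ for every integral curve $C\subset X$. Nefness is preserved by pull-back. If $\ov P$ is nef, then $\ov P{}^2\geq0$ by \cite{Zh}. Moreover, for every $\ov Z=(Z,g_Z)\geq0$ one has
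\[
\ov P\cdot\ov Z=\adeg(\ov P|_Z)+\frac12\int g_Z\,c_1(\ov P)\geq\adeg(\ov P|_Z)\geq0 .
\]
Note also that $\ov F\cdot\ov D=\deg D$.

\section{A vanishing theorem for nef $\QQ$-divisors}\label{sec:vanishing}

In this section we bound from below the integral linear forms on adjoint sections of a nef $\QQ$-divisor. We use three known results on an arithmetic surface $Y$. All metrics in them are smooth, and $\widehat c_2$ denotes the arithmetic Chern number.

\begin{enumerate}
\item[(HI)] \emph{The Hodge index theorem} (\cite{Fa,Hr}; see \cite{MoD} for this form). If $\deg D=0$, then $\ov D{}^2\leq0$.

\item[(BG)] \emph{The arithmetic Bogomolov inequality} (\cite{MoBG,So}). If $\ov E$ is a Hermitian vector bundle of rank $2$ which is semistable on $Y_\QQ$, then $4\widehat c_2(\ov E)\geq\widehat c_1(\ov E)^2$.

\item[(BC)] \emph{The Bott--Chern formula} (\cite{GS1}; see also \cite{MoBG,So}). Let $0\to S\to E\to Q\to0$ be an extension of line bundles, where $S$ and $Q$ carry the metrics induced by a metric on $E$. Let $\beta$ be the second fundamental form. It is the $(0,1)$-form with values in $\Hom(Q,S)$ obtained by applying $\ov\partial$ to the orthogonal splitting. Then
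\[
\widehat c_2(\ov E)=\ov S\cdot\ov Q+\frac1{4\pi}\Vert\beta\Vert^2 ,
\]
where $\Vert\beta\Vert^2=\int|b|^2\,i\,dz\wedge d\ov z$ if $\beta=b\,d\ov z$ locally.
\end{enumerate}

For the Euler sequence on $\PP^1_\ZZ$, formula (BC) reads $0=-\frac12+\frac1{4\pi}\cdot2\pi$.

\begin{Theorem}\label{thm:vanishing}
Let $\ov P=(P,g)$ be a nef arithmetic $\QQ$-divisor with smooth Green function on an arithmetic surface $X$. Let $\delta$ be a real number with $0<\delta\leq\min\{1,\frac12\deg P\}$. Assume that the coefficient $a$ of every horizontal component of $P$ satisfies
\[
a+1-\lceil a\rceil\geq\delta .
\]
Equip $\Lambda=H^0(X,\omega_X(\lceil P\rceil))$ with the norm $\Vert\cdot\Vert_{\ov P}$. Then every non-zero $\ell\in\Hom_\ZZ(\Lambda,\ZZ)$ satisfies
\[
\Vert\ell\Vert^2\geq\frac{\delta}{2\pi e}.
\]
Consequently, $\Lambda\otimes\QQ$ has a basis consisting of elements of $\Lambda$ of norm at most $\rk(\Lambda)\sqrt{2\pi e/\delta}$.
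\end{Theorem}

\begin{proof}
By Grothendieck duality, the map $H^1(X,\OO(-\lceil P\rceil))\to\Hom_\ZZ(\Lambda,\ZZ)$ is surjective with finite kernel. Choose a class $\xi$ which maps to $\ell$.

Let $q$ be a positive integer such that $qP$ is integral. Adjoin to $\Rat(X)$ the $q$-th roots of local equations of $qP$ on a finite open cover, and pass to the Galois closure. Denote its group by $G$. By resolving the normalization of $X$ in this field, we obtain an arithmetic surface $Y$ and a morphism $\rho:Y\to X$ of degree $|G|$ such that $\rho^*P$ is integral. Put
\[
\ov L=\rho^*\ov P+\tfrac12\ov F,\qquad m=\deg L=|G|\deg P .
\]
We regard $\ov L$ as a smooth Hermitian line bundle. Since $\rho^*\ov P$ is nef,
\begin{equation}\label{eq:positive}
\ov L{}^2\geq m,\qquad\text{and}\qquad\ov L\cdot\ov Z\geq\tfrac12\deg Z\quad\text{for every }\ov Z\geq0 .
\end{equation}

As $-\rho^*\lceil P\rceil\leq-\rho^*P$, the class $\xi$ induces a class $\xi'\in H^1(Y,L^{-1})$, and hence an extension
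\begin{equation}\label{eq:extension}
0\longrightarrow\OO_Y\longrightarrow E\longrightarrow L\longrightarrow0 .
\end{equation}
For every $\QQ$-divisor $T$ on $X_\QQ$ such that $\rho^*T$ is integral, one has $(\rho_*\OO(\rho^*T))^G=\OO(\lfloor T\rfloor)$. Therefore
\begin{equation}\label{eq:invariants}
H^1(Y_\QQ,\OO(\rho^*T))^G=H^1(X_\QQ,\OO(\lfloor T\rfloor)).
\end{equation}
In particular, the restriction of $\xi'$ to $Y_\QQ$ is non-zero and $G$-invariant.

Let $\beta$ be the harmonic representative of $\xi'$. Since $L^{-1}$ has no non-zero holomorphic section, there is a unique smooth splitting of \eqref{eq:extension} whose $\ov\partial$ is $\beta$. We use it to give $E$ the metric of the orthogonal sum of $\ov\OO_Y$ and $\ov L$. By uniqueness, this metric is invariant under complex conjugation. One has $\det\ov E=\ov L$.

\begin{Claim}\label{cl:upper}
$\widehat c_2(\ov E)\leq\pi e\,|G|\,\Vert\ell\Vert^2$.
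\end{Claim}

\begin{proof}
The linear form on $H^0(Y(\CC),\omega_Y\otimes L)$ which is Serre dual to $\xi'$ is
\[
\ell'(\eta)=\pm\frac1{2\pi i}\int_{Y(\CC)}\beta\wedge\eta=\ell(\Tr_\rho\eta).
\]
As $\beta$ is harmonic, $\Vert\beta\Vert=2\pi\Vert\ell'\Vert$, where the last norm is dual to $\Vert\cdot\Vert_{\ov L}$. The Cauchy--Schwarz inequality on the fibres of $\rho$ gives
\[
\Vert\Tr_\rho\eta\Vert_{\ov P}^2\leq|G|\,\Vert\eta\Vert^2_{\rho^*\ov P}=e\,|G|\,\Vert\eta\Vert^2_{\ov L}.
\]
Thus $\Vert\ell'\Vert^2\leq e|G|\Vert\ell\Vert^2$. By (BC), $\widehat c_2(\ov E)=\pi\Vert\ell'\Vert^2$, and the claim follows.
\end{proof}

\begin{Claim}\label{cl:lower}
$\widehat c_2(\ov E)\geq|G|\,\delta/2$.
\end{Claim}

\begin{proof}
If $E$ is semistable on $Y_\QQ$, then (BG) and \eqref{eq:positive} give $\widehat c_2(\ov E)\geq m/4\geq|G|\delta/2$.

Otherwise, let $S$ be the maximal destabilizing subbundle of $E$ on $Y_\QQ$, so that $\deg S>m/2$. After replacing $Y$ by a birational model and $\ov E$ by its pull-back, we may assume that $S$ extends to a subbundle of $E$ on $Y$. This does not change $\widehat c_2(\ov E)$.

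The composite $\OO_Y\to E\to E/S$ is non-zero because $\deg S>0$, and it has norm at most $1$. It identifies $E/S$, with the quotient metric, with $\OO(\ov Z)$ for some $\ov Z\geq0$. Then $\ov S=\ov L-\ov Z$, and $z=\deg Z$ satisfies $z<m/2$. By (HI), we have $(\ov Z-\frac zm\ov L)^2\leq0$. Together with (BC) and \eqref{eq:positive}, this gives
\begin{align*}
\widehat c_2(\ov E)\geq\ov Z\cdot(\ov L-\ov Z)
&\geq\Big(1-\frac{2z}m\Big)\ov L\cdot\ov Z+\frac{z^2}{m^2}\,\ov L{}^2\\
&\geq\Big(1-\frac{2z}m\Big)\frac z2+\frac{z^2}m=\frac z2 .
\end{align*}

It remains to see that $z\geq|G|\delta$. For this we work on the generic fibres. Since $\xi'$ is $G$-invariant, every $\sigma\in G$ gives an isomorphism of extensions $\sigma^*E\simeq E$. It maps $\sigma^*S$ to $S$, by the uniqueness of $S$. Hence $Z_\QQ$ is $G$-invariant, so that $Z_\QQ=\rho^*T$ for an effective $\QQ$-divisor $T$ on $X_\QQ$.

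The map $S\to L$ identifies $S$ with $L(-Z)$, and the pull-back of \eqref{eq:extension} along this map splits. In other words, $\xi'$ vanishes in $H^1(Y_\QQ,\OO(\rho^*(T-P)))$. By \eqref{eq:invariants}, the map
\[
H^1(X_\QQ,\OO(\lfloor-P\rfloor))\longrightarrow H^1(X_\QQ,\OO(\lfloor T-P\rfloor))
\]
kills the non-zero class $\xi$. So $\lfloor T-P\rfloor$ and $\lfloor-P\rfloor$ differ at some closed point of $X_\QQ$. If $a$ is the coefficient of $P$ at this point, then the coefficient of $T$ there is at least $a+1-\lceil a\rceil\geq\delta$. Hence $z=|G|\deg T\geq|G|\delta$.
\end{proof}

The factor $|G|$ cancels between the two claims, and we obtain the bound for $\Vert\ell\Vert$. The last assertion follows from Banaszczyk's transference theorem \cite[Theorem~2.1]{Ban}: the last successive minimum of a Euclidean lattice, multiplied by the first minimum of its dual, is at most the rank.
\end{proof}

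\section{Small sections of adjoint divisors}\label{sec:adjoint}

We now pass from small sections of an arbitrary multiple of $\ov L$ to sections of a fixed twist of $\ov L$ itself. Throughout this section, $X$ is an arithmetic surface and $\varphi\in\Rat(X)$ is a rational function which defines a dominant morphism $\varphi:X\to\PP^1_\ZZ$. We put
\[
\ov H=\big(\varphi^*[\infty],\ \log(1+|\varphi|^2)\big).
\]
This divisor is effective and nef, and it satisfies $\ov H{}^2=\frac12\deg H$ and $\deg H\geq\kappa$. For an arithmetic divisor $\ov L$ we set
\[
h(\ov L)=\ov L\cdot\ov H+\deg L+\deg H .
\]

For non-zero rational functions $s_0,\ldots,s_r$, we denote by $\mov(s_0,\ldots,s_r)$ the degree of the divisor $-\min_i\,(s_i)$. This is the degree of the moving part of the linear system which they generate. It depends only on their $K$-span $V$, so we also write it as $\mov(V)$. We put $\mov(0)=0$.

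\begin{Proposition}\label{prop:root}
Let $\ov L$ be an arithmetic divisor on $X$, and let $s_0,\ldots,s_r$ be small sections of $k\ov L$ for some $k\geq1$. Put $p=\mov(s_0,\ldots,s_r)/k$ and $h=h(\ov L)$. Then $H^0(X,\omega_X(L+2H))$ contains more than $p$ elements $\eta$ which are linearly independent over $\QQ$ and satisfy
\[
\Vert\eta\Vert_{\ov L+2\ov H}\leq22\,h\,(2h+\gamma).
\]
\end{Proposition}

\begin{proof}
Replacing each $s_i$ by $s_i^j$ and $k$ by $jk$ does not change $p$. We may therefore assume that $\log(r+1)\leq k/50$. By Conventions and terminology~\ref{CV:surface}, we may also replace $X$ by a birational model. So we assume that $s_0,\ldots,s_r$ generate an invertible subsheaf $\OO(M)$ of $\Rat(X)$. Then
\[
\ov M=\Big(M,\ \log\sum\nolimits_i|s_i|^2\Big)
\]
is nef, being a pull-back of $\OO(1)$ with the Fubini--Study metric. It has degree $kp$, and
\begin{equation}\label{eq:M}
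\tfrac1k\ov M\leq\ov L+\tfrac1{100}\ov F .
\end{equation}

Put $N=L-M/k$. Then $0\leq N\leq L+\frac1k(s_0)$. Since $\ov L+\frac1k\widehat{(s_0)}\geq0$, Conventions and terminology~\ref{CV:nef} gives
\begin{equation}\label{eq:N}
0\leq\deg N\leq\deg L,\qquad0\leq\adeg(\ov H|_N)\leq\ov L\cdot\ov H .
\end{equation}
In particular, each of $\deg L$, $\deg H$ and $\ov L\cdot\ov H$ is at most $h$, and $h\geq1$.

Theorem~\ref{thm:vanishing} gives a poor bound if some coefficient of $N$ lies just below an integer. We remove this difficulty by a perturbation. Let $\Sigma$ be the set of closed points of $X_\QQ$ at which $N$ has coefficient at least $1/2$. By \eqref{eq:N},
\[
\sum_{x\in\Sigma}[\QQ(x):\QQ]\leq2h,\qquad\sum_{x\in\Sigma}\adeg\big(\ov H|_{\ov{\{x\}}}\big)\leq2h .
\]
Let $Q\in\ZZ[T_0,T_1]$ be a primitive square-free form whose zero set is $\varphi(\Sigma)$, and let $q\leq2h$ be its degree. Write $Q=\prod_j(b_jT_0-a_jT_1)$ over $\CC$. The Fubini--Study height of the divisor of $Q$ is $\frac12\sum_j\log(|a_j|^2+|b_j|^2)$, and this height is at most $2h$. Hence $|Q(1,z)|\leq e^{2h}(1+|z|^2)^{q/2}$ for all $z\in\CC$, so that
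\[
\ov R:=q\ov H+2h\ov F+\widehat{(Q(1,\varphi))}\geq0 .
\]
Denote by $N_x$ and $R_x$ the coefficients of $N$ and $R$ at a closed point $x$ of $X_\QQ$. Each $R_x$ is either zero or a ramification index of $\varphi$, so $R_x\leq\deg H\leq h$. Moreover, $R_x\geq1$ for $x\in\Sigma$.

\begin{Claim}
Let $\delta=1/(10h^2)$. There is a rational number $t\in[0,1/(4h)]$ such that, for every $x$, the fractional part of $N_x+tR_x$ is at most $1-\delta$.
\end{Claim}

\begin{proof}
For $t$ in this interval we have $0\leq tR_x\leq1/4$. If $x\notin\Sigma$, then $N_x+tR_x<3/4$ and the condition holds. Each $x\in\Sigma$ excludes at most one interval of values of $t$, of length at most $\delta$. The total length excluded is at most $2h\delta<1/(4h)$.
\end{proof}

With this choice of $t$, put
\[
\ov P=\tfrac1k\ov M+2\ov H+\tfrac12\ov F-t\ov R .
\]
It is $\QQ$-linearly equivalent to $\frac1k\ov M+(2-tq)\ov H+(\frac12-2ht)\ov F$, where $tq\leq2ht\leq\frac12$. Hence $\ov P$ is nef, and $\deg P\geq p+\frac32\kappa$. Since $P=L+2H-(N+tR)$, the claim shows that Theorem~\ref{thm:vanishing} applies to $\ov P$ and $\delta$.

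As $P\leq L+2H$, the lattice $\Lambda=H^0(X,\omega_X(\lceil P\rceil))$ is contained in $H^0(X,\omega_X(L+2H))$. By the Riemann--Roch theorem, $\rk\Lambda=\deg\lceil P\rceil+\gamma-\kappa$, so that
\[
p<\rk\Lambda\leq2h+\gamma .
\]
Finally, \eqref{eq:M} and $\ov R\geq0$ give $\ov P\leq\ov L+2\ov H+0.51\,\ov F$. Therefore $\Vert\cdot\Vert_{\ov L+2\ov H}\leq e^{0.51}\Vert\cdot\Vert_{\ov P}$. The proposition now follows from Theorem~\ref{thm:vanishing}, because $e^{0.51}\sqrt{20\pi e}<22$.
\end{proof}

\begin{Theorem}\label{thm:uniform}
Let $\ov L$ be a pseudo-effective arithmetic divisor on $X$, and put $h=h(\ov L)$. There is a non-zero $\eta\in H^0(X,\omega_X(L+3H))$ with
\[
\Vert\eta\Vert_{\ov L+3\ov H}\leq1500\,h\,(h+\gamma).
\]
\end{Theorem}

\begin{proof}
The divisor $\ov H+\ov F$ is nef and has positive self-intersection, so it is big. For every $\varepsilon>0$, some multiple of $\ov L+\varepsilon(\ov H+\ov F)$ therefore has a small section. Letting $\varepsilon$ tend to $0$, we see that $\deg L\geq0$ and $\ov L\cdot\ov H\geq0$. Put $\ov L{}'=\ov L+\ov H+\ov F$. Then
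\[
h(\ov L{}')=\ov L\cdot\ov H+\deg L+\tfrac72\deg H\leq\tfrac72h .
\]
Apply Proposition~\ref{prop:root} to a single small section of a multiple of $\ov L{}'$. We obtain a non-zero $\eta$ with
\[
\Vert\eta\Vert_{\ov L+3\ov H}=e\,\Vert\eta\Vert_{\ov L{}'+2\ov H}\leq77e\,h\,(7h+\gamma),
\]
as required.
\end{proof}

\section{The Dirichlet property and successive minima}\label{sec:dirichlet}

In this section we fix an arithmetic $\RR$-divisor $\ov D=(D,g)$ with a $\theta$-H\"older Green function on an arithmetic surface $X$, and we put
\[
c=2+1/\theta .
\]
The letters $C,C_1,C_2,\ldots$ denote constants depending only on $X$, $\ov D$ and $\theta$.

A birational pull-back does not change the normed modules $H^0(X,nD)$, and the divisor $\ov A$ constructed below can be pushed forward. We may therefore assume that $X$ carries $\varphi$ and $\ov H$ as in Section~\ref{sec:adjoint}.

Write $D=\sum a_iD_i$ with prime divisors $D_i$, and choose smooth Green functions such that $\ov D_i\geq0$. Then $\ov D=\sum a_i\ov D_i+(0,u)$ for a $\theta$-H\"older function $u$. The arithmetic divisor
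\[
\ov L_n=\sum\lceil na_i\rceil\ov D_i+(0,nu)
\]
satisfies
\begin{equation}\label{eq:Ln}
n\ov D\leq\ov L_n\leq n\ov D+\sum\ov D_i,\qquad h(\ov L_n-nt\ov F)\leq C_1n(1+|t|)
\end{equation}
for all $n\geq1$ and $t\in\RR$. Fix a non-zero rational section $\eta_0$ of $\omega_X$. Let $\ov W$ be its divisor, equipped with a smooth Green function, and put
\[
\ov A_0=\ov W+3\ov H+\sum\ov D_i .
\]

\begin{Lemma}\label{lem:sup}
If $\eta\in H^0(X,\omega_X(L_n+3H))$, then $s=\eta/\eta_0$ belongs to $H^0(X,nD+A_0)$. As a section of $n\ov D+\ov A_0$, it satisfies
\[
\Vert s\Vert_{\sup}\leq C_2\,n^{1/\theta}\,\Vert\eta\Vert_{\ov L_n+3\ov H}.
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:Ln}, it suffices to bound $s$ as a section of $\ov W+\ov L_n+3\ov H$. Cover $X(\CC)$ by finitely many coordinate discs, each relatively compact in a larger disc on which $H$ and the $D_i$ have fixed equations. In the resulting trivializations, $\eta$ is written $f\,dz$ with $f$ holomorphic, and the metric of $\ov L_n+3\ov H$ is $|\cdot|^2e^{-\psi_n}$. Here $\psi_n$ has $\theta$-H\"older constant $O(n)$. Hence its oscillation on a disc of radius $\epsilon n^{-1/\theta}$ is bounded independently of $n$, where $\epsilon>0$ is fixed and small. The mean value inequality for $|f|^2$ on such a disc gives
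\[
|f|^2e^{-\psi_n}=O\big(n^{2/\theta}\Vert\eta\Vert^2_{\ov L_n+3\ov H}\big)
\]
at its centre. The fixed metric of $\ov W$ contributes only a bounded factor.
\end{proof}

Suppose for a moment that $\deg D>0$. For a large integer $n_0\geq1$, the divisor $\lfloor n_0D\rfloor-A_0$ has a non-zero section on $X_\QQ$. After multiplying it by a suitable integer, we obtain $s_*\in\Rat(X)^\times$ with
\begin{equation}\label{eq:absorb}
n_0\ov D+C_3\ov F+\widehat{(s_*)}\geq\ov A_0 .
\end{equation}
For $n>n_0$, multiplication by $s_*$ embeds $H^0(X,(n-n_0)D+A_0)$ in $H^0(X,nD)$. It increases norms by a factor of at most $e^{C_3}$.

\begin{Theorem}\label{thm:dirichlet}
\begin{enumerate}
\item If $\ov D$ is pseudo-effective, there is an arithmetic divisor $\ov A$ such that $\lambda_1(n\ov D+\ov A)\leq n^c$ for all $n\geq1$.
\item If $\deg D>0$ and $\mu=\masy(\ov D)$, then for all sufficiently large $n$,
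\[
e^{-n\mu}\leq\lambda_1(n\ov D)\leq Cn^ce^{-n\mu}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) By \eqref{eq:Ln}, the divisor $\ov L_n$ is pseudo-effective and $h(\ov L_n)\leq C_1n$. Theorem~\ref{thm:uniform} and Lemma~\ref{lem:sup} give $\lambda_1(n\ov D+\ov A_0)\leq C_4n^c$. We take $\ov A=\ov A_0+(\log C_4)\ov F$.

(2) If $n\ov D$ has a non-zero section of norm $e^{-nt}$, then $\ov D-t\ov F$ has the Dirichlet property. It is then pseudo-effective, so $t\leq\mu$. This gives the lower bound. For the upper bound, apply the proof of (1) to the pseudo-effective divisor $\ov D-\mu\ov F$ and the integer $n-n_0$, and multiply the resulting section by $s_*$.
\end{proof}

We turn to the other successive minima. Assume that $\deg D>0$. For $\tau\in\RR$, let $V_n(\tau)$ be the $K$-span of the elements of $H^0(X,nD)$ of norm at most $e^{-\tau}$. Put
\[
p(t)=\sup_{k\geq1}\frac{\mov V_k(kt)}k\in[0,\deg D].
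\]

\begin{Theorem}\label{thm:minima}
For all $n\geq1$ and all $t\in\RR$,
\[
\dim V_n(nt)-\kappa\ \leq\ n\,p(t)\ \leq\ \dim V_n(nt-c\log n-C)+C .
\]
\end{Theorem}

\begin{proof}
The first inequality holds because $\dim V\leq\mov(V)+\kappa$ for every finite-dimensional $K$-subspace $V$ of $\Rat(X)$.

For the second, we may assume that $n>n_0$ and $p(t)>0$. In particular, $t\leq\masy(\ov D)$. Put $n'=n-n_0$. Choose $k$ and small sections $s_0,\ldots,s_r$ of $k(\ov D-t\ov F)$ such that
\[
\mov(s_0,\ldots,s_r)\geq k\,(p(t)-1/n).
\]
By \eqref{eq:Ln}, the powers $s_i^{n'}$ are small sections of $k(\ov L_{n'}-n't\ov F)$. Proposition~\ref{prop:root} gives more than $n'(p(t)-1/n)$ independent elements $\eta$ of $H^0(X,\omega_X(L_{n'}+2H))$. Since $\ov H\geq0$, they satisfy
\[
\Vert\eta\Vert_{\ov L_{n'}+3\ov H}\leq\Vert\eta\Vert_{\ov L_{n'}+2\ov H}\leq C_5n^2(1+|t|)^2e^{-n't}.
\]
By Lemma~\ref{lem:sup} and \eqref{eq:absorb}, the functions $s_*\eta/\eta_0$ are independent elements of $H^0(X,nD)$ of norm at most
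\[
C_6\,n^ce^{-nt}\cdot(1+|t|)^2e^{n_0t}.
\]
The factor $(1+|t|)^2e^{n_0t}$ is bounded for $t\leq\masy(\ov D)$. The number of these elements is at least $np(t)-n_0\deg D-1$. This proves the theorem.
\end{proof}

It follows that $p(t)=\lim_n\dim V_n(nt)/n$ wherever $p$ is continuous. Thus $p$ describes the limit distribution of \cite{Ch,BC}. The theorem says that the logarithmic minima of $n\ov D$ agree with this distribution up to $O(\log n)$ in value and a bounded shift in index, uniformly over the whole range.

\section{Examples}\label{sec:examples}

The first example shows that the logarithm cannot be removed. The other two are applications of Theorem~\ref{thm:dirichlet}.

\begin{Example}[A quadratic dynamical system]\label{ex:dyn}
Let $N\geq10$ be an integer, and define $\Phi:\CC^2\to\CC^2$ by
\[
\Phi(x,y)=(u,v)=\big(x^2-y^2,\ Ny^2-(N-1)x^2\big).
\]
Then
\begin{equation}\label{eq:inverse}
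x^2=Nu+v,\qquad y^2=(N-1)u+v .
\end{equation}
Hence $\ZZ[u,v]=\ZZ[x^2,y^2]$, and $\Phi$ induces an endomorphism $f$ of $X=\PP^1_\ZZ$. Put
\[
\Gamma(w)=\lim_{j\to\infty}2^{-j}\log|\Phi^j(w)|,\qquad\ov D=\big(\{y=0\},\ 2\Gamma(x,y)-\log|y|^2\big).
\]
This is a canonical compactification in the sense of \cite[\S3]{CM}, so it is nef and in particular pseudo-effective. The sections of $n\ov D$ are the forms $s\in\ZZ[x,y]$ of degree $n$, with norm $\sup|s|e^{-n\Gamma}$.

The Green function is $\theta$-H\"older for $\theta=1/\log_2(8N^2)$. Indeed,
\[
\Gamma(w)-\log|w|=\sum_{j\geq0}2^{-j-1}\psi(f^j(w)),
\]
where $\psi(w)=\log(|\Phi(w)|/|w|^2)$ is smooth on $\PP^1(\CC)$. For the spherical metric, $f$ is the composite of the squaring map, which is $2$-Lipschitz, and a M\"obius transformation which is $2N^2$-Lipschitz. Since $(4N^2)^\theta<2$, the series converges in the $\theta$-H\"older norm.

Let $S=\{(u,v)\in\CC^2\mid N/2\leq|u|,|v|\leq2N\}$ and $S_j=\Phi^{-j}(S)$. If $\Phi(x,y)\in S$, then \eqref{eq:inverse} shows that $|x|^2$ and $|y|^2$ lie between $(N^2-5N)/2\geq N^2/4$ and $2N^2+2N\leq4N^2$. Thus $S_j\subseteq S$ for all $j\geq0$.

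\begin{Claim}
Every non-zero form $s\in\ZZ[x,y]$ of degree $2^j-1$ satisfies $\sup_{S_j}|s|\geq(N/2)^j$.
\end{Claim}

\begin{proof}
For $j=0$, the form $s$ is a non-zero integer. For $j\geq1$ its degree is odd, so
\[
s=x\,a(u,v)+y\,b(u,v),
\]
where $a$ and $b$ are integral forms of degree $2^{j-1}-1$, not both zero. Let $w\in S_{j-1}$, and choose $(x,y)$ with $\Phi(x,y)=w$. Both points $(x,\pm y)$ lie in $S_j$, and $s(x,\pm y)=xa(w)\pm yb(w)$. Hence
\[
\sup\nolimits_{S_j}|s|\geq\max\{|xa(w)|,|yb(w)|\}\geq\frac N2\max\{|a(w)|,|b(w)|\}.
\]
The claim follows by induction.
\end{proof}

Put $c_0=\max_S|\Gamma|$. Since $\Gamma\circ\Phi=2\Gamma$, we have $|\Gamma|\leq2^{-j}c_0$ on $S_j$. For $n=2^j-1$ we therefore obtain
\[
\lambda_1(n\ov D)\geq e^{-c_0}n^{\log_2N-1}=e^{-c_0}\,n^{\frac1{2\theta}-\frac52}.
\]
Now let $\ov A$ be any arithmetic $\RR$-divisor. As in \eqref{eq:absorb}, there are $n_0$ and $C$ such that $\lambda_1((n+n_0)\ov D)\leq C\lambda_1(n\ov D+\ov A)$ for all $n$. Consequently,
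\[
\limsup_{n\to\infty}\frac{\log\lambda_1(n\ov D+\ov A)}{\log n}\geq\frac1{2\theta}-\frac52>0 .
\]
As $N$ can be taken arbitrarily large, this proves the last assertion of Theorem~\ref{thm:A}.
\end{Example}

\begin{Example}[Integer Chebyshev polynomials]\label{ex:cheb}
Let $I\subset\RR$ be a compact interval of positive length. Let $m_n(I)$ be the least value of $\sup_I|Q|$ over the non-zero polynomials $Q\in\ZZ[z]$ of degree at most $n$. The limit $t_\ZZ(I)=\lim m_n(I)^{1/n}$ is the integer Chebyshev constant (see \cite{BE,Pr}). Its value is unknown even for $I=[0,1]$.

Let $g_I$ be the Green function of $\CC\setminus I$ with pole at infinity, extended by zero on $I$. The Green function of $\ov D=([\infty],2g_I)$ is $\frac12$-H\"older. The Bernstein--Walsh inequality gives $\lambda_1(n\ov D)=m_n(I)$. By Theorem~\ref{thm:dirichlet}, there is a constant $C_I$ such that
\[
t_\ZZ(I)^n\leq m_n(I)\leq C_I\,n^4\,t_\ZZ(I)^n\qquad\text{for all }n\geq1 .
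\]
\end{Example}

\begin{Example}[The Zhang--Zagier height]\label{ex:zz}
Let $\mu_{\mathrm{ZZ}}$ be the essential minimum of $h_{\mathrm W}(z)+h_{\mathrm W}(1-z)$ on $\ov\QQ$, where $h_{\mathrm W}$ is the absolute logarithmic Weil height. This height is associated with
\[
\ov D=\big(2[\infty],\ 2\log^+|z|+2\log^+|1-z|\big),
\]
which is semipositive and has a Lipschitz Green function. By \cite{Ba}, the essential minimum of a semipositive divisor with big generic fibre equals its asymptotic maximal slope. Thus $\mu_{\mathrm{ZZ}}=\masy(\ov D)$. Put
\[
\mu_n=\max_Q\ \inf_{z\in\CC}\Big(\log^+|z|+\log^+|1-z|-\frac1n\log|Q(z)|\Big),
\]
where $Q$ runs over the non-zero integral polynomials of degree at most $2n$. This is the best lower bound for $\mu_{\mathrm{ZZ}}$ given by one such polynomial with exponent $1/n$. Theorem~\ref{thm:dirichlet} yields
\[
\mu_n\leq\mu_{\mathrm{ZZ}}\leq\mu_n+\frac{3\log n+C}n\qquad\text{for all }n\geq1 .
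\]
\end{Example}

The following question is left open by our method.

\begin{Question}\label{que}
Let $X$ be a normal projective arithmetic variety of dimension at least $3$ with smooth generic fibre. Let $\ov D$ be a pseudo-effective arithmetic $\RR$-Cartier divisor on $X$ with a H\"older Green function. Are there $\ov A$ and $c$ such that $\lambda_1(n\ov D+\ov A)\leq n^c$ for all $n\geq1$?
\end{Question}

\end{document}
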